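\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\title{Delocalization in random polymer models \\ from a second moment estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\maketitle

\begin{abstract}
Stringing together two finite blocks in random order produces a Jacobi
matrix called a random polymer model. Jitomirskaya, Schulz-Baldes and Stolz
showed that a critical energy forces the $q$th moment of the position
operator to grow almost surely at least like $T^{q-1/2-\alpha}$ for every
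$\alpha>0$. A short self-contained proof of this theorem is given, using
neither Pr\"ufer variables nor large deviations. One linear equation for a
complex number yields a quadratic form which the transfer matrices nearly
preserve on average. A Wronskian identity and the Cauchy-Schwarz inequality
convert this into transport. The argument also removes the hypothesis on the
rotation angles and reduces the loss $T^{-\alpha}$ to a power of $\log T$.
\end{abstract}

\section{Introduction}

Dunlap, Wu and Phillips \cite{DWP} discovered that a wave packet can spread
superdiffusively in a one-dimensional random potential whose values occur in
pairs. The cause is a critical energy, at which the transfer matrices over
the two kinds of pairs commute. Jitomirskaya, Schulz-Baldes and Stolz
\cite{JSS} turned this prediction into a theorem for chains made of two
arbitrary polymers. Their main result (Theorem 4 and formula (1) there) says
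that, under a condition on the rotation angles at the critical energy,
almost every configuration $\omega$ satisfies
\begin{equation}
\label{eq-main}
\int_0^T\frac{dt}{T}\;
\langle 0|e^{\imath H_\omega t}|X|^q e^{-\imath H_\omega t}|0\rangle
\;\geq\;C_\alpha\,T^{q-\frac12-\alpha}
\end{equation}
for all $\alpha>0$ and large $T$. This happens although the dimer model has
pure point spectrum \cite{BG}. The exponent $q-\frac12$ is generically
optimal \cite{JS}.

\vspace{.2cm}

The proof in \cite{JSS} shows that, with overwhelming probability, the
transfer matrices are bounded simultaneously for all lengths up to $N$ and
all energies within $N^{-1/2-\alpha}$ of the critical one. For this, their
norms are expanded in modified Pr\"ufer variables, the resulting correlated
Weyl sums are decoupled into blocks, and a large deviation estimate is
proved. A union bound over a grid of energies and a perturbation lemma then
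give uniformity and the passage to complex energies. The continuum version
\cite{DLS} and the quantitative refinement in \cite{MPS} follow the same
large deviation analysis. Related transport bounds at parabolic critical
energies, which are not considered here, are obtained in \cite{DKS,LWZ,NX}.

\vspace{.2cm}

This note gives a proof of (\ref{eq-main}) in which none of these steps
occurs. The point is to estimate the {\sl reciprocal} of the probability
that the particle has travelled a distance $N$ on the time scale $N$. By the
Cauchy-Schwarz inequality, this reciprocal is at most a constant times the
squared norms of transfer matrices, summed over about $N$ sites and
integrated over an energy window of width $N^{-1/2}$. The expectation of such
an expression can be taken one site and one energy at a time, so that no
uniform control is needed. It only remains to bound a second moment. This
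takes a first order expansion of a $2\times2$ matrix, carried out directly
at complex energies.

\vspace{.2cm}

\noindent {\bf Credits:} Both halves of the argument have precedents. To
bound the Green's function from below by means of transfer matrices and then
apply Plancherel's theorem is the method of Damanik and Tcheremchantsev
\cite{DT}, already used in \cite{JSS}. Germinet, Kiselev and Tcheremchantsev
\cite{GKT} gave lower bounds in terms of energy integrals of inverse transfer
matrix norms, and a two-sided estimate with the same purpose as
Lemma~\ref{lem-wronski} is used in \cite{NX}. The closest predecessor of
Proposition~\ref{prop-moment} is due to Schrader, Schulz-Baldes and Sedrakyan
\cite{SSS}. For real energies and away from anomalies, they showed that the
growth rate of the second moment (the averaged Landauer resistance) vanishes
quadratically at a critical energy; see also \cite{Sed} for dimers. The
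correction of the norm in Section~\ref{sec-form} is the familiar corrector
device of averaging theory, and a change of basis like the one in
Section~\ref{sec-anomaly} appears in \cite{Sch}. Moment bounds are combined
with Fubini's theorem for decaying random potentials in \cite{KLS}. What is
added here is the combination of these ideas in Theorem~\ref{theo-inverse}
and the short proof that results. None of the cited results is used below.

\section{Model and main results}
\label{sec-res}

The setting is that of \cite{JSS}. Two polymers, labelled by $\pm$, have
lengths $L_\pm\geq1$, hopping terms $\hat t_\pm(j)>0$ and potentials
$\hat v_\pm(j)\in\RR$, where $0\leq j<L_\pm$. They occur with probabilities
$p_\pm>0$, $p_++p_-=1$, and $\langle c_\pm\rangle$ stands for
$p_+c_++p_-c_-$. A configuration $\omega$ consists of signs
$(\omega_k)_{k\in\ZZ}$ and an integer $0\leq l<L_{\omega_0}$ locating the
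origin. The $k$th polymer begins at the node $n_k$, where $n_0=-l$ and
$n_{k+1}=n_k+L_{\omega_k}$. In particular, $n_0\leq0<n_1$. With
$t_\omega(n_k+j)=\hat t_{\omega_k}(j)$ and
$v_\omega(n_k+j)=\hat v_{\omega_k}(j)$, the Hamiltonian on $\ell^2(\ZZ)$ is
$$
(H_\omega\psi)(n)\;=\;
-t_\omega(n+1)\psi(n+1)+v_\omega(n)\psi(n)-t_\omega(n)\psi(n-1)\;.
$$
Under the probability measure $\PP$, with expectation $\EE$, the signs
$\omega_k$, $k\neq0$, are independent with law $(p_+,p_-)$. The pair
$(\omega_0,l)$ is independent of them and takes each admissible value with
probability $p_{\omega_0}/\langle L_\pm\rangle$; its law will play no role.
For $z\in\CC$, the transfer matrices over the two polymers are
$$
T^z_\pm\;=\;
T_{\hat v_\pm(L_\pm-1)-z,\hat t_\pm(L_\pm-1)}\cdots
T_{\hat v_\pm(0)-z,\hat t_\pm(0)}\;,
\qquad
T_{v,t}\;=\;\frac1t\begin{pmatrix}v&-t^2\\1&0\end{pmatrix}.
$$

\begin{defini}
An energy $E_c\in\RR$ is critical if $T_+^{E_c}$ and $T_-^{E_c}$ commute and
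each of them either has trace in $(-2,2)$ or belongs to $\{\one,-\one\}$.
\end{defini}

A critical energy $E_c$ is assumed to exist throughout. There is then a real
invertible matrix $M$ such that
\begin{equation}
\label{eq-rot}
MT_\pm^{E_c}M^{-1}\;=\;R_\pm\;=\;
\begin{pmatrix}\cos\eta_\pm&-\sin\eta_\pm\\
\sin\eta_\pm&\cos\eta_\pm\end{pmatrix}.
\end{equation}
Indeed, a matrix in SL$(2,\RR)$ with trace in $(-2,2)$ is conjugate to a
rotation, and only rotations commute with that rotation in SL$(2,\RR)$. If
both matrices lie in $\{\one,-\one\}$, every $M$ will do.

\vspace{.2cm}

Let $\psi_t=e^{-\imath H_\omega t}|0\rangle$ and let $X$ be the position
operator. For $q>0$, the time-averaged moments are
$$
M_{\omega,q}(T)\;=\;\int_0^\infty\frac{dt}{T}\;e^{-t/T}\,
\langle\psi_t|\,|X|^q\,|\psi_t\rangle\;,
$$
and the diffusion exponents $\beta^+_{\omega,q}$ and $\beta^-_{\omega,q}$ are
the upper and lower limits of $\log M_{\omega,q}(T)/\log(T^q)$ as
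$T\to\infty$.

\begin{theo}
\label{theo-lower}
For $\PP$-almost every $\omega$ and every $q>0$ there is $c=c(\omega,q)>0$
such that, for all $T\geq2$,
\begin{equation}
\label{eq-lower}
M_{\omega,q}(T)\;\geq\;\frac{c\;T^{q-\frac12}}{(\log T)^2}\;,
\qquad
\int_0^T\frac{dt}{T}\;\langle\psi_t|\,|X|^q\,|\psi_t\rangle
\;\geq\;\frac{c\;T^{q-\frac12}}{(\log T)^{q+\frac52}}\;.
\end{equation}
In particular, {\rm (\ref{eq-main})} holds and
$\beta^\pm_{\omega,q}\geq1-\frac1{2q}$ almost surely.
\end{theo}

\begin{rem}
{\rm Theorem 4 of \cite{JSS} is the bound on $\beta^\pm_{\omega,q}$ under the
extra hypothesis $|\langle e^{2\imath\eta_\pm}\rangle|<1$, which itself
forces $p_\pm>0$. The large deviation estimates of \cite{JSS} also serve to
study the level spacing, about which nothing is claimed here.}
\end{rem}

\noindent {\bf Examples} Let all hopping terms be $1$. The dimers
$\hat v_\pm=(\pm\lambda,\pm\lambda)$ with $0<\lambda<1$ have the critical
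energies $\lambda$ and $-\lambda$. For $\hat v_+=(0,0)$ and
$\hat v_-=(1,1,1)$ one finds $T^0_+=T^0_-=-\one$. This critical energy
violates the hypothesis of \cite{JSS}, but is allowed here.

\vspace{.2cm}

Theorem~\ref{theo-lower} will be deduced from a bound on the probability of
finding the particle at distance at least $N$ from the origin. Set
$$
\rho_N(t)\;=\;\sum_{|n|\geq N}|\psi_t(n)|^2\;,
\qquad
P_\omega(N)\;=\;\int_0^\infty\frac{dt}{N}\;e^{-t/N}\,\rho_N(t)\;.
$$
From now on $C$ denotes finite positive constants which depend only on the
polymers, on $p_\pm$ and on $E_c$, and which may change from line to line.
The same applies to the constants in $\Oo(\cdot)$.

\begin{theo}
\label{theo-inverse}
For all integers $N\geq1$,
$$
\EE\left(\frac{1}{P_\omega(N)}\right)\;\leq\;C\,\sqrt N\;.
$$
\end{theo}

Criticality and independence enter only through the following estimate.

\begin{proposi}
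\label{prop-moment}
For $z=E_c+\epsilon+\imath\kappa$ with $-1\leq\epsilon\leq1$ and
$0\leq\kappa\leq1$, and for all $k\geq1$,
\begin{equation}
\label{eq-moment}
\EE\,\big\|T^z_{\omega_k}\cdots T^z_{\omega_1}\big\|^2
\;\leq\;C\,e^{Ck(\epsilon^2+\kappa)}\;.
\end{equation}
\end{proposi}

Section~\ref{sec-basic} derives two standard formulas,
Section~\ref{sec-moment} proves the proposition, and
Section~\ref{sec-dynamics} proves both theorems.

\section{Two basic formulas}
\label{sec-basic}

For $\Im m\,z>0$ let $G^z(n)=\langle n|(H_\omega-z)^{-1}|0\rangle$. As
$G^z(n)=\imath\int_0^\infty dt\,e^{\imath zt}\psi_t(n)$, Plancherel's
theorem gives
\begin{equation}
\label{eq-plancherel}
P_\omega(N)\;=\;\frac1{2\pi N}\int_\RR dE\sum_{|n|\geq N}|G^z(n)|^2\;,
\qquad z\;=\;E+\frac{\imath}{2N}\;.
\end{equation}

For any sequence $f:\ZZ\to\CC$ write
$\vec f(n)=\binom{t_\omega(n)f(n)}{f(n-1)}$, and let $e_1=\binom10$. The
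definition of $H_\omega$ can be rewritten as
\begin{equation}
\label{eq-step}
\vec f(n+1)\;=\;T_{v_\omega(n)-z,t_\omega(n)}\,\vec f(n)
\;-\;\big((H_\omega-z)f\big)(n)\;e_1\;.
\end{equation}
Let $u^z$ be the formal solution of $H_\omega u^z=zu^z$ with $u^z(0)=1$ and
$u^z(-1)=0$.

\begin{lemma}
\label{lem-wronski}
For all $m\leq0<n$,
$$
1\;\leq\;\|\vec u^{\,z}(n)\|\,\|\vec G^z(n)\|
\;+\;\|\vec u^{\,z}(m)\|\,\|\vec G^z(m)\|\;.
$$
\end{lemma}

\noindent {\bf Proof:} Let $W(j)=\det(\vec u^{\,z}(j),\vec G^z(j))$. Since
$\det T_{v,t}=1$ and $(H_\omega-z)G^z=|0\rangle$, equation (\ref{eq-step})
gives
$$
W(j+1)-W(j)\;=\;-\,\delta_{j,0}\,\det(\vec u^{\,z}(1),e_1)\;=\;\delta_{j,0}\;.
$$
Hence $W(n)-W(m)=1$, and $|\det(x,y)|\leq\|x\|\,\|y\|$ yields the claim.
\hfill$\Box$

\section{Second moment estimate}
\label{sec-moment}

\subsection{An almost invariant form: Proof of Proposition \ref{prop-moment}}
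\label{sec-form}

Put $\delta=\epsilon^2+\kappa$. The matrices $S_\pm=MT^z_\pm M^{-1}$ are
polynomials in $z$ with real coefficients and have determinant $1$. Therefore
$$
S_\pm\;=\;R_\pm(\one+\epsilon B_\pm)+\Oo(\delta)\;,
\qquad
B_\pm\;=\;M\,(T_\pm^{E_c})^{-1}(\partial_ET_\pm^{E_c})\,M^{-1}\;,
$$
where $B_\pm$ is real and traceless. The real symmetric traceless matrices
are those of the form
$$
K(w)\;=\;\begin{pmatrix}\Re e\,w&\Im m\,w\\ \Im m\,w&-\Re e\,w\end{pmatrix},
\qquad w\in\CC\;.
$$
On $\RR^2\cong\CC$, the matrix $K(w)$ acts as $x\mapsto w\overline x$. Hence
$\|K(w)\|=|w|$ and $R_\pm^*K(w)R_\pm=K(e^{-2\imath\eta_\pm}w)$. Define
$b\in\CC$ by $\langle B_\pm+B_\pm^*\rangle=K(b)$, and let $w$ solve
\begin{equation}
\label{eq-corrector}
w\;=\;b+\langle e^{-2\imath\eta_\pm}\rangle\,w\;.
\end{equation}
This is possible if $\langle e^{2\imath\eta_\pm}\rangle\neq1$, and so
certainly under the hypothesis of \cite{JSS}. In the remaining case,
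Section~\ref{sec-anomaly} provides an $M$ for which $b=0$, and one takes
$w=0$.

Now set $Q=\one+\epsilon K(w)$. Multiplying out and using
(\ref{eq-corrector}),
$$
\langle S_\pm^*QS_\pm\rangle
\;=\;\one+\epsilon\,\big\langle B_\pm+B_\pm^*+R_\pm^*K(w)R_\pm\big\rangle
+\Oo(\delta)
\;=\;Q+\Oo(\delta)\;.
$$
Suppose that $|\epsilon w|\leq\frac12$. Then $Q\geq\frac12\one$, so that
$\langle S_\pm^*QS_\pm\rangle\leq(1+C\delta)\,Q$ in the sense of Hermitian
matrices. Let $A_k=S_{\omega_k}\cdots S_{\omega_1}$ and $A_0=\one$. Because
$\omega_k$ is independent of $A_{k-1}$,
$$
\EE(A_k^*QA_k)\;\leq\;(1+C\delta)\;\EE(A_{k-1}^*QA_{k-1})
\;\leq\;\ldots\;\leq\;(1+C\delta)^k\,Q\;.
$$
Taking traces gives $\EE\|A_k\|^2\leq4e^{Ck\delta}$, and undoing the
conjugation by $M$ proves (\ref{eq-moment}). If $|\epsilon w|>\frac12$, then
$\delta$ is bounded below by a positive constant, and (\ref{eq-moment})
follows from $\|T^z_\pm\|\leq C$.
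\hfill$\Box$

\subsection{The anomalous case}
\label{sec-anomaly}

This paragraph is needed only to go beyond the hypothesis of \cite{JSS}.
Suppose that $\langle e^{2\imath\eta_\pm}\rangle=1$. Then both $T_\pm^{E_c}$
lie in $\{\one,-\one\}$, so that $M$ can be chosen freely. Moreover
$L_\pm\geq2$, because $T_{v,t}$ is never diagonal. Let
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. One has
$T_{v-E,t}^{-1}\,\partial_ET_{v-E,t}=t^{-2}Je_1e_1^*$, and $F^{-1}J=JF^*$ for
all $F\in\,$SL$(2,\RR)$. If $F_{\pm,j}$ denotes the transfer matrix at $E_c$
over the first $j$ sites of a polymer, the product rule therefore gives
$$
(T_\pm^{E_c})^{-1}\partial_ET_\pm^{E_c}\;=\;JY_\pm\;,
\qquad
Y_\pm\;=\;\sum_{j=0}^{L_\pm-1}\hat t_\pm(j)^{-2}\,
(F_{\pm,j}^*e_1)(F_{\pm,j}^*e_1)^*\;.
$$
Here $F_{\pm,0}^*e_1=e_1$, while $F_{\pm,1}^*e_1$ has second component
$-\hat t_\pm(0)\neq0$. Thus $Y=\langle Y_\pm\rangle$ is positive definite.
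For $M=Y^{1/2}$, the matrix $\langle B_\pm\rangle=Y^{1/2}JY^{1/2}$ is
antisymmetric, which means that $b=0$.

\section{Lower bound on dynamics}
\label{sec-dynamics}

\noindent {\bf Proof} of Theorem \ref{theo-inverse}: Let
$z=E+\frac{\imath}{2N}$ with $E\in I=[E_c,E_c+N^{-1/2}]$. Let $\Lambda$ be the
set of the $2N$ nodes $n_{k+1}$ and $n_{-k}$ with $N\leq k<2N$, and put
$$
U\;=\;\int_IdE\,\sum_{n\in\Lambda}\|\vec u^{\,z}(n)\|^2\;,
\qquad
V\;=\;\int_IdE\,\sum_{n\in\Lambda}\|\vec G^z(n)\|^2\;.
$$
Apply Lemma~\ref{lem-wronski} with $m=n_{-k}$ and $n=n_{k+1}$, sum over $k$
and integrate over $I$. The Cauchy-Schwarz inequality gives
$N|I|\leq\sqrt{UV}$, that is, $N\leq UV$. Every $n\in\Lambda$ satisfies
$|n|\geq N$ and $|n-1|\geq N$, so that $V\leq CNP_\omega(N)$ by
(\ref{eq-plancherel}). Hence, for every configuration,
\begin{equation}
\label{eq-recip}
\frac1{P_\omega(N)}\;\leq\;C\,U\;.
\end{equation}

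It remains to take the expectation. By (\ref{eq-step}),
$$
\vec u^{\,z}(n_{k+1})\;=\;T^z_{\omega_k}\cdots T^z_{\omega_1}\,
\vec u^{\,z}(n_1)\;,
\qquad
\vec u^{\,z}(n_{-k})\;=\;
\big(T^z_{\omega_{-1}}\cdots T^z_{\omega_{-k}}\big)^{-1}\,
\vec u^{\,z}(n_0)\;.
$$
The vectors $\vec u^{\,z}(n_0)$ and $\vec u^{\,z}(n_1)$ have norm at most $C$,
since these nodes are within $\max L_\pm$ sites of the origin. A $2\times2$
matrix of determinant $1$ has the same norm as its inverse, and the two
products of $k$ matrices have the same law. So Proposition~\ref{prop-moment}
applies to both, with $k(\epsilon^2+\kappa)\leq3$. It gives
$\EE\|\vec u^{\,z}(n)\|^2\leq C$ for all $n\in\Lambda$ and $E\in I$. By
Fubini's theorem $\EE(U)\leq CN|I|=C\sqrt N$, and (\ref{eq-recip}) concludes
the proof.
\hfill$\Box$

\vspace{.3cm}

\noindent {\bf Proof} of Theorem \ref{theo-lower}: By
Theorem~\ref{theo-inverse}, the series
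$\sum_{j\geq1}j^{-2}\,2^{-j/2}P_\omega(2^j)^{-1}$ has finite expectation. Its
terms are therefore almost surely bounded. In other words, for almost every
$\omega$ there is $c_\omega>0$ with
\begin{equation}
\label{eq-dyadic}
P_\omega(N)\;\geq\;\frac{c_\omega}{\sqrt N\,(\log N)^2}\;,
\qquad N=2,4,8,\ldots
\end{equation}
Fix such an $\omega$. Given $T\geq2$, let $N$ be the power of $2$ with
$N\leq T<2N$. Since $\langle\psi_t|\,|X|^q\,|\psi_t\rangle\geq N^q\rho_N(t)$
and $T^{-1}e^{-t/T}\geq(2N)^{-1}e^{-t/N}$, one has
\begin{equation}
\label{eq-compare}
M_{\omega,q}(T)\;\geq\;\tfrac12\,N^q\,P_\omega(N)\;.
\end{equation}
Together with (\ref{eq-dyadic}), this proves the first bound in
(\ref{eq-lower}), and hence $\beta^\pm_{\omega,q}\geq1-\frac1{2q}$.

For the Ces\`aro mean, let $N$ instead be the power of $2$ with
$N\leq T/\log T<2N$. As $\rho_N\leq1$, the times $t>T$ contribute at most
$e^{-T/N}\leq1/T$ to $P_\omega(N)$. By (\ref{eq-dyadic}), this is less than
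$\frac12P_\omega(N)$ for $T\geq T_0(\omega)$. For such $T$,
$$
\int_0^T\frac{dt}T\;\langle\psi_t|\,|X|^q\,|\psi_t\rangle
\;\geq\;\frac{N^{q+1}}{T}\int_0^T\frac{dt}{N}\;e^{-t/N}\rho_N(t)
\;\geq\;\frac{N^{q+1}}{2T}\,P_\omega(N)\;,
$$
and (\ref{eq-dyadic}) yields the second bound in (\ref{eq-lower}). Decreasing
$c$ extends it to $2\leq T\leq T_0(\omega)$, because
$\psi_t(1)=\imath\,t_\omega(1)\,t+\Oo(t^2)$ shows that the integral over
$[0,2]$ is already positive.
\hfill$\Box$

\begin{rem}
{\rm There is no logarithmic loss in the disorder average. Indeed,
Theorem~\ref{theo-inverse} and Jensen's inequality give
$\EE\,P_\omega(N)\geq C^{-1}N^{-1/2}$. Inequality (\ref{eq-compare}) also
holds with $N$ the integer part of $T$, so that
$\EE\,M_{\omega,q}(T)\geq c_q\,T^{q-1/2}$ for all $T\geq1$ and some $c_q>0$.}
\end{rem}

\end{document}
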